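\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{mecke}{Mecke's formula}
\theoremstyle{definition}
\newtheorem*{alg}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Fam}{\mathcal{E}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sT}{\mathsf{T}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{The secretary problem on an unknown poset with many maximal elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the secretary problem on a poset of which the selector knows only the size and the number $k$ of maximal elements. Garrod and Morris conjectured that a maximal element can always be chosen with probability at least $\sqrt[k-1]{1/k}=1-(1+o(1))\frac{\log k}{k}$, and proved this for posets of width $k$. We show that the conjecture is false for every sufficiently large $k$. We also show that the best probability of success that can be guaranteed is
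\[
1-\frac{(\log k-3\log\log k)^2}{2k}+O\left(\frac{\log k}{k}\right).
\]
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the classical secretary problem, $n$ linearly ordered candidates are presented in a uniformly random order. A selector, who can compare the candidates seen so far, must accept or reject each one on arrival, and wins by accepting the best of them all. The optimal probability of winning decreases to $\frac1e$ as $n\to\infty$; see Ferguson~\cite{Fer} for the history.

When the candidates form a poset, the selector sees the order induced on those that have arrived, and wins by accepting any maximal element. Optimal algorithms are known for some particular posets, such as complete binary trees (Morayne~\cite{Mor}) and two chains of equal length (Ramsey, Kuchta, Morayne and Sulkowska~\cite{RKMS}). Preater~\cite{Pre} found that a selector who knows only the size of the poset can still win with probability $\frac18$. This was raised to $\frac14$ by Georgiou, Kuchta, Morayne and Niemiec~\cite{GKMN}, slightly further for large posets by Kozik~\cite{Koz}, and finally to the optimal $\frac1e$ by Freij and W\"astlund~\cite{FW}.

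Garrod and Morris~\cite{GM} and, independently, Kumar, Lattanzi, Vassilvitskii and Vattani~\cite{KLVV} asked what can be done if the selector is also told the number of maximal elements. Let $v(n,k)$ be the largest probability of success that a single algorithm can guarantee on all posets with $n$ elements, exactly $k$ of which are maximal, and let $v_k=\inf_{n\ge k}v(n,k)$. Both papers show that, for $k\ge2$,
\[
v_k\le p_k:=\sqrt[k-1]{\frac1k}=1-(1+o(1))\frac{\log k}{k}.
\]
The main theorem of~\cite{GM} is that $p_k$ can be attained, and is optimal, on the posets that have $k$ maximal elements and width $k$. Its authors conjectured that the condition on the width is unnecessary.

\begin{conjecture}[Garrod and Morris~\cite{GM}]\label{conj}
For every $k\ge2$ we have $v_k=p_k$.
\end{conjecture}

For general posets, the best lower bound that we know of is that of~\cite{KLVV}:
\begin{equation}\label{eq:klvv}
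v_k\ge k^{-\frac{k}{k-1}}\left(\Big(1+\frac{\log k}{k-1}\Big)^k-1\right)=1-\frac{(\log k)^2}{2k}-O\left(\frac1k\right).
\end{equation}
The known bounds on the probability of failure therefore differ by a factor of order $\log k$. In this paper we disprove the conjecture and close this gap.

\begin{theorem}\label{thm:false}
Let $k$ be sufficiently large, and let $n$ be sufficiently large in terms of $k$. Then every algorithm for the secretary problem has probability of success less than $p_k$ on some poset with $n$ elements, exactly $k$ of which are maximal.
\end{theorem}

\begin{theorem}\label{thm:main}
As $k\to\infty$,
\[
v_k=1-\frac{(\log k-3\log\log k)^2}{2k}+O\left(\frac{\log k}{k}\right).
\]
\end{theorem}

Both bounds in Theorem~\ref{thm:main} are new. The upper bound shows that~\eqref{eq:klvv} has the correct leading term. The lower bound comes from a new algorithm, which improves on~\eqref{eq:klvv} by $(3+o(1))\frac{\log k\log\log k}{k}$.

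We remark on two questions that these theorems do not answer. First, they say nothing about small $k$, and we do not know whether $v_2=\frac12$. Secondly, Conjecture~\ref{conj} is the conjecture as posed in the abstract of~\cite{GM}, where the selector knows only $n$ and $k$. The wording of \cite[Conjecture~1.3]{GM} also admits a weaker reading, in which the algorithm may be designed for the particular poset. Our counterexample is a random poset, and does not decide that version.

Section~\ref{sec:formal} sets up a continuous-time model and collects the tools that we need. In Section~\ref{sec:lower} we describe and analyse the algorithm. In Section~\ref{sec:upper} we construct a random poset on which nothing does significantly better, and deduce both theorems.

\section{Formal model and notation}\label{sec:formal}

All posets are finite. A subset $Q$ of a poset carries the induced order; we write $\max(Q)$ for its set of maximal elements and $m(Q)=|\max(Q)|$. Logarithms are natural, and $\log^+x=\log\max\{x,1\}$. Throughout, $k$ is sufficiently large, implied constants are absolute, and
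\[
\ell=\log k.
\]
We write $\Po(\lambda)$ for the Poisson distribution with mean $\lambda$. The \emph{distance} between two distributions is their total variation distance.

An algorithm for the problem in the introduction is a randomized stopping rule, which may depend on $n$ and $k$. As in Bruss~\cite{Bru} and Freij and W\"astlund~\cite{FW}, it is convenient to let the elements arrive instead at independent uniform times in $[0,1]$. A \emph{strategy} is a randomized stopping rule in this model. It knows $k$, and it sees the arrival times so far and the order induced on the elements that have arrived, which carry no other labels. It \emph{fails} if it accepts a non-maximal element or accepts nothing. The following standard reduction allows us to work only with strategies.

\begin{lemma}\label{lem:reduction}
\begin{enumerate}[(a)]
\item If some strategy fails with probability at most $f$ on every poset with $k$ maximal elements, then $v_k\ge1-f$.
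\item If there is a random poset $P$ with $k$ maximal elements on which every strategy fails with probability at least $f$, then $\limsup_{n\to\infty}v(n,k)\le1-f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), an algorithm can generate $n$ independent uniform times, assign them in increasing order to the elements as they appear, and follow the strategy.

For (b), fix an optimal algorithm for $n$ and $k$. When $|P|\le n$, form $P^+$ by placing an antichain of $n-|P|$ new elements below the whole of $P$, so that $\max(P^+)=\max(P)$. Consider the following strategy. Divide $[0,1]$ into $n$ equal intervals. In each interval, pass the first element of $P$ that arrives to the algorithm at once; if none arrives, pass it a new element at the end of the interval. Accept an element of $P$ if the algorithm does.

Given $P$, the probability that some interval contains two arrivals is at most $|P|^2/n$. Conditional on this not happening, the algorithm sees $P^+$ in a uniformly random order. Hence $1-f\ge v(n,k)-\Exp\min\{1,|P|^2/n\}$, and the last term tends to $0$ as $n\to\infty$.
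\end{proof}

We shall need two well-known comparisons between distributions.

\begin{lemma}\label{lem:compare}
\begin{enumerate}[(a)]
\item For $\lambda>0$ and $\delta\ge0$, the distance between $\Po(\lambda)$ and $\Po(\lambda+\delta)$ is at most $\delta/\sqrt\lambda$.
\item Let $B_p$ contain each element of a $k$-set independently with probability $p$. For every family of sets $\Fam$ and all $p,q\in(0,1)$,
\[
\Prob(B_p\in\Fam)^2\le\exp\left(\frac{k(p-q)^2}{q(1-q)}\right)\Prob(B_q\in\Fam).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we may assume that $\delta^2\le\lambda$. The density $\Lambda$ of $\Po(\lambda+\delta)$ with respect to $\Po(\lambda)$ has second moment $e^{\delta^2/\lambda}$, so the distance is $\frac12\Exp|\Lambda-1|\le\frac12(e^{\delta^2/\lambda}-1)^{1/2}\le\delta/\sqrt\lambda$. In (b), the density of $B_p$ with respect to $B_q$ has second moment $\big(1+\frac{(p-q)^2}{q(1-q)}\big)^k$, and we apply the Cauchy--Schwarz inequality.
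\end{proof}

In Section~\ref{sec:upper} we shall also use the following identity; see~\cite[Theorem~4.1]{LP}.

\begin{mecke}
Let $\Pi$ be a Poisson process with finite intensity measure $\mu$, and let $\phi\ge0$ be measurable. Then
\[
\Exp\sum_{T\in\Pi}\phi(T,\Pi)=\int\Exp\,\phi\big(T,\Pi\cup\{T\}\big)\,d\mu(T).
\]
\end{mecke}

\section{Lower bound}\label{sec:lower}

Fix a poset $P$ with $k$ maximal elements. Let $M=\max(P)$, and call the elements of $M$ \emph{winners}. If $z$ arrives at time $t$, then its \emph{lead} is $s_z=k(1-t)$. The leads are independent and uniform on $[0,k]$, and elements arrive in decreasing order of lead. Let
\[
Q(s)=\{z\in P:s_z\ge s\}\qquad\text{and}\qquad B(s)=M\setminus Q(s),
\]
so that $Q(s)$ has been seen and $B(s)$ is the set of winners still to come. Each element is missing from $Q(s)$ independently with probability $s/k$, and $\Exp|B(s)|=s$. Set
\[
w=\lceil6\ell\rceil\qquad\text{and}\qquad\sigma=\ell-3\log\ell+5.
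\]

Call $Q\subseteq P$ \emph{crowded} if $m(Q)>k+w$. An element $z\in\max(Q)$ is \emph{pivotal} in $Q$ if $Q\setminus\{z\}$ is crowded. Let $\kappa(Q)$ be the number of pivotal elements, and let
\[
\theta(Q)=\sigma+2\log^+\big(\ell\kappa(Q)/k\big).
\]
The selector can compute all of these from the poset that has been seen.

\begin{alg}
Let $z$ be the current element and let $Q=Q(s_z)$. Call $z$ \emph{eligible} if $s_z\le\ell$, $z\in\max(Q)$, and at least one of the following holds:
\begin{enumerate}[(i)]
\item $z$ is not pivotal in $Q$;
\item $m(Q)\le k$ and $s_z\le\theta(Q)$.
\end{enumerate}
Accept the first eligible element.
\end{alg}

Rule (ii) with a fixed threshold is the rule used by Garrod and Morris~\cite{GM}. The new feature is the separate treatment of pivotal elements. These turn out to cause almost all of the errors, so we wait longer before accepting them. If there are many of them, however, then the last winner may well be one, and we cannot afford to wait as long.

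\begin{theorem}\label{thm:lower}
On every poset with $k$ maximal elements, the algorithm fails with probability at most $\frac{\sigma^2}{2k}+O\big(\frac\ell k\big)$.
\end{theorem}

If the algorithm fails, then one of the following events occurs:
\begin{itemize}
\item[$E_1$:] it accepts an element outside $M$ that satisfies (i);
\item[$E_2$:] some element outside $M$ is eligible and satisfies (ii);
\item[$E_3$:] the last winner to arrive is not eligible.
\end{itemize}
We shall bound their probabilities in turn.

\begin{lemma}\label{lem:E1}
$\Prob(E_1)=O(\ell/k)$.
\end{lemma}

\begin{proof}
Fix $y\notin M$. Let $\tau_y$ be the largest $s\in[0,\ell]$ for which $Q(s)\setminus\{y\}$ is not crowded; it exists because $m(P\setminus\{y\})=k$. Let
\[
\gamma_y=\tau_y-\max\big(\{0\}\cup\{s_x:x\in B(\tau_y)\}\big)
\]
be the wait from then until the next winner, or until the end. Let $A_y$ be the event that no element of $Q(\tau_y)$ lies strictly above $y$. None of $\tau_y$, $\gamma_y$ and $A_y$ depends on $s_y$.

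Suppose that $y$ is accepted and satisfies (i). Then $s_y\le\tau_y$ and $A_y$ holds. Moreover, no element with lead in $(s_y,\tau_y)$ is maximal among those seen when it arrives. Indeed, if $z$ were the first such element, then $Q(s_z)\setminus\{z\}$ would have the same maximal elements as $Q(\tau_y)\setminus\{y\}$, and so $z$ would be eligible by (i). In particular no winner has lead in this interval, and so $s_y\in[\tau_y-\gamma_y,\tau_y]$. Since $s_y$ has density $1/k$,
\[
\Prob(E_1)\le\frac1k\sum_{y\notin M}\Exp[\gamma_y\one_{A_y}].
\]

Condition on $\tau_y$ and on the elements of $Q(\tau_y)\setminus\{y\}$ and their leads. This determines $A_y$, and leaves the leads of the elements of $B(\tau_y)$ independent and uniform on $[0,\tau_y]$. The conditional mean of $\gamma_y$ is therefore
\[
\frac{\tau_y}{|B(\tau_y)|+1}\le Y:=\sup_{0\le s\le\ell}\frac{s}{|B(s)|+1}.
\]
The event $\{s_y>\ell\}$ has probability at least $\frac12$ and is independent of $(Y,A_y)$. Hence $\Prob(E_1)\le\frac2k\Exp[YZ]$, where $Z$ is the number of $y\notin M$ for which $A_y$ holds and $s_y>\ell$.

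Let $s^*$ be the largest $s\le\ell$ with $m(Q(s))\le k+w+1$, and let $y$ be counted by $Z$. Adding one element increases $m$ by at most one, so $s^*\ge\tau_y$. Thus $y\in Q(s^*)\subseteq Q(\tau_y)$, and so $y\in\max(Q(s^*))$. This set also contains $k-|B(s^*)|$ winners, so $Z\le w+1+|B(\ell)|$ and $\Exp Z^2=O(\ell^2)$.

Finally, if $Y>r\ge2$ then $|B(rj)|<j$ for some integer $j\ge1$ with $rj\le\ell$. By Chernoff's inequality, $\Prob(Y>r)\le\sum_{j\ge1}e^{-rj/8}$. Hence $\Exp Y^2=O(1)$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

The probabilities of $E_2$ and $E_3$ must be balanced against each other, and to do this we look at what happens when only winners are missing. For $B\subseteq M$, let $F(B)$ be the set of $y\notin M$ such that every element strictly above $y$ is in $B$. Then $F(B)$ is increasing in $B$, and
\[
\max(P\setminus B)=(M\setminus B)\cup F(B).
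\]
Call $B$ \emph{safe} if $|F(B)|\le|B|\le w$, and \emph{blocked} if $|F(B)|>w$. A safe set is not blocked, and any superset of a blocked set is blocked. Define
\[
K(B)=\{x\in M\setminus B:B\cup\{x\}\text{ is blocked}\},
\]
\[
\beta(s)=\Prob\big(B(s)\text{ is blocked}\big)\qquad\text{and}\qquad\Gamma=\int_0^\sigma s\beta(s)\,ds.
\]
The function $\beta$ is increasing. Since each winner outside $B(s)$ joins it at rate $1/(k-s)$ as $s$ increases, we have
\begin{equation}\label{eq:beta}
\beta'(s)=\frac1{k-s}\,\Exp\Big[|K(B(s))|\,\one\{B(s)\text{ is not blocked}\}\Big].
\end{equation}

The next lemma says that the other missing elements make little difference.

\begin{lemma}\label{lem:transfer}
Let $0\le s\le\ell$ and $B\subseteq M$. Let $Q$ consist of $M\setminus B$ together with each element of $P\setminus M$ independently with probability $1-s/k$.
\begin{enumerate}[(a)]
\item If $|B|\le w$ and $B$ is not safe, then $\Prob(m(Q)\le k)=O(\ell^2/k)$.
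\item The number $X$ of elements of $M\setminus(B\cup K(B))$ that are pivotal in $Q$ satisfies $\Exp X\le w\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), fix $|B|+1$ elements of $F(B)$. If they all lie in $Q$ then $m(Q)>k$, and the probability that they do not is at most $(w+1)\ell/k$.

For (b), let $x\in M\setminus(B\cup K(B))$ and $B'=B\cup\{x\}$, so that $|F(B')|\le w$. If $F(B')\subseteq Q$, then $\max(Q\setminus\{x\})=\max(P\setminus B')$, which has at most $k+w$ elements. Hence $x$ is pivotal with probability at most $w\ell/k$.
\end{proof}

For $u\ge0$, let $\Fam_u$ be the family of safe sets $B$ with $|K(B)|\ge ke^{u/2}/(2\ell)$. These are, essentially, the sets that allow rule (ii) to apply at lead $\sigma+u$. We show that they can be likely only if $\Gamma$ is large.

\begin{lemma}\label{lem:trade}
For $0\le u\le\ell-\sigma$, we have $\Prob\big(B(\sigma+u)\in\Fam_u\big)=O\big(e^{-u/4}\sqrt{\Gamma/\ell}\,\big)$.
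\end{lemma}

\begin{proof}
Denote this probability by $\pi$, and let $\sigma-2\sqrt\ell\le s\le\sigma-\sqrt\ell$. Then $s\ge\ell/2$ and $|\sigma+u-s|\le3\sqrt\ell$, so Lemma~\ref{lem:compare}(b) gives $\Prob(B(s)\in\Fam_u)\ge e^{-36}\pi^2$. By~\eqref{eq:beta},
\[
\beta'(s)\ge\frac{e^{-36}\pi^2e^{u/2}}{2\ell}.
\]
Integrating over these $s$, and then using the monotonicity of $\beta$ on $[\sigma-\sqrt\ell,\sigma]$, we obtain
\[
\Gamma\ge\sqrt\ell\cdot\frac\ell2\cdot\beta(\sigma-\sqrt\ell)\ge\frac{e^{-36}}4\,\ell\pi^2e^{u/2},
\]
as required.
\end{proof}

\begin{lemma}\label{lem:E2}
$\Prob(E_2)\le\dfrac{\sigma^2-\Gamma}{2k}+O\Big(\dfrac\ell k\Big)$.
\end{lemma}

\begin{proof}
Let $H_s$ be the event that $m(Q(s))\le k$ and $s\le\theta(Q(s))$. On $H_s$ we have $|\max(Q(s))\setminus M|\le|B(s)|$. For any $y$, the law of $Q(s)$ given $s_y=s$ is the same as its law given $y\in Q(s)$, and the latter event has probability $1-s/k$. Summing over $y\notin M$, we find that
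\begin{equation}\label{eq:E2}
\Prob(E_2)\le\int_0^\ell\Exp\Big[|\max(Q(s))\setminus M|\,\one_{H_s}\Big]\frac{ds}{k-s}\le\frac1{k-\ell}\int_0^\ell\Exp\big[|B(s)|\one_{H_s}\big]\,ds.
\end{equation}
Now $\Prob(|B(\ell)|>w)\le(e\ell/w)^w\le k^{-4}$. Together with Lemma~\ref{lem:transfer}(a), this shows that the outcomes in which $B(s)$ is not safe contribute $O(\ell^3/k)$ to the last integrand.

Suppose first that $s\le\sigma$. Conditioning on $x\in B(s)$ can only make $B(s)$ more likely to be blocked. Summing over $x\in M$ gives $\Exp\big[|B(s)|\one\{B(s)\text{ is blocked}\}\big]\ge s\beta(s)$, and therefore
\[
\Exp\big[|B(s)|\one_{H_s}\big]\le s-s\beta(s)+O(\ell^3/k).
\]

Now suppose that $s=\sigma+u$ with $u>0$. On $H_s$, with $X$ as in Lemma~\ref{lem:transfer},
\[
\frac{ke^{u/2}}\ell\le\kappa(Q(s))\le|K(B(s))|+X+|B(s)|.
\]
If $B(s)$ is safe but not in $\Fam_u$, then this forces $X\ge k/(4\ell)$, which has probability $O(\ell^3/k)$ by Lemma~\ref{lem:transfer}(b) and Markov's inequality. Hence
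\[
\Exp\big[|B(s)|\one_{H_s}\big]\le w\,\Prob\big(B(s)\in\Fam_u\big)+O(\ell^4/k).
\]

By these two bounds and Lemma~\ref{lem:trade}, the last integral in~\eqref{eq:E2} is at most
\[
\frac{\sigma^2}2-\Gamma+O\big(\sqrt{\ell\Gamma}\,\big)+O(\ell^5/k)\le\frac{\sigma^2-\Gamma}2+O(\ell).
\]
Replacing $k-\ell$ by $k$ in~\eqref{eq:E2} costs only $O(\ell^3/k^2)$, and the lemma follows.
\end{proof}

It remains to show that the saving of $\Gamma/(2k)$ pays for $E_3$.

\begin{lemma}\label{lem:E3}
$\Prob(E_3)\le\dfrac\Gamma{2k}+O\Big(\dfrac1k\Big)$.
\end{lemma}

\begin{proof}
The lead of the last winner exceeds $\ell$ with probability at most $1/k$, and on $[0,\ell]$ it has density $(1-s/k)^{k-1}\le2e^{-s}$. Condition on its being $s\le\ell$. Then $Q=Q(s)$ is distributed as in Lemma~\ref{lem:transfer} with $B=\emptyset$, and the last winner is a uniformly random element of $M=\max(Q)$, independent of $Q$. It is eligible unless it is pivotal and $s>\theta(Q)$, so the conditional probability of $E_3$ is
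\[
\Exp\left[\frac{\kappa(Q)}k\,\one\{s>\theta(Q)\}\right].
\]
This is zero if $s\le\sigma$. If $s=\sigma+u$ with $u>0$, then it is at most $e^{u/2}/\ell$, by the definition of $\theta$. It is also at most $\alpha+w\ell/k$, where $\alpha=|K(\emptyset)|/k$, by Lemma~\ref{lem:transfer}(b). Since $e^{-\sigma}=e^{-5}\ell^3/k$, integrating gives
\[
\Prob(E_3)\le\frac1k+2e^{-\sigma}\min\left\{\alpha+\frac{w\ell}k,\frac2\ell\right\}\le\frac{4e^{-5}\ell^2}k\min\{\alpha\ell,1\}+O\left(\frac1k\right).
\]

On the other hand, $B(s)$ is blocked whenever it meets $K(\emptyset)$. For $s\ge\ell/2$ we therefore have $\beta(s)\ge1-e^{-\alpha s}\ge\frac13\min\{\alpha\ell,1\}$, and so
\[
\Gamma\ge\frac13\min\{\alpha\ell,1\}\int_{\ell/2}^\sigma s\,ds\ge\frac{\ell^2}9\min\{\alpha\ell,1\}.
\]
As $36e^{-5}<\frac12$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Add the bounds in Lemmas~\ref{lem:E1}, \ref{lem:E2} and~\ref{lem:E3}.
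\end{proof}

\section{Upper bound}\label{sec:upper}

Let $\rho=\ell-3\log\ell$. In this section we prove the following.

\begin{theorem}\label{thm:upper}
There is a random poset with exactly $k$ maximal elements on which every strategy fails with probability at least $\frac{\rho^2}{2k}-O\big(\frac\ell k\big)$.
\end{theorem}

We begin with the construction. Set
\[
a=\frac k{\ell^2},\qquad b=k-2a,\qquad c=k^{3/4}\qquad\text{and}\qquad\epsilon=k^{-2/3}.
\]
A \emph{broom} is a chain, called its \emph{handle}, with an antichain of \emph{bristles} below its lowest element. The number of bristles is always chosen uniformly from $\{1,\ldots,k^2\}$. A broom is \emph{short} if its handle has one element and \emph{long} if it has two.

To make a \emph{tower}, take a broom whose handle has length $j\ge1$ with probability $2^{-j}$. Below the lowest element of the handle, place $\Po(\epsilon a)$ short brooms and $\Po(\epsilon b)$ long brooms, incomparable with one another and with the bristles. These brooms are said to be \emph{buried}.

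Our poset $P$ is the disjoint union of $\Po(a)$ short brooms, $\Po(b)$ long brooms, $\Po(c)$ towers and some isolated points. All of these random choices are independent. We call the brooms and towers in this list \emph{trees}, and we call these brooms \emph{free}. The greatest element of a tree or broom is its \emph{top}. If there are $N$ trees, then the number of isolated points is
\[
D=\max\{k-N,0\}.
\]
Thus $P$ has exactly $k$ maximal elements unless $N>k$. Since $N$ is Poisson with mean $k-a+c\le k-a/2$, Chernoff's inequality gives
\begin{equation}\label{eq:overflow}
\Prob(N>k)\le k^{-2}.
\end{equation}
We shall ignore this exception until the end of the proof.

Before giving the details, we describe the idea informally. Suppose that the top of a short broom arrives with lead $s\le\rho$. If the selector rejects it, then with probability about $e^{-s}$ no maximal element is left. If the selector accepts it, then it may turn out to be the lower element of the handle of a long broom. Per unit of $s$, these choices cost about $(a/k)e^{-s}$ and $s/k$ respectively. The second is the smaller, and its integral is $\rho^2/(2k)$.

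The selector would like to escape this dilemma by stopping earlier, and the towers prevent this. While the top of the short broom is missing, its bristles are exposed, and they could equally be the bristles of a tower. In that case a proportion of about $\epsilon$ of the visible brooms would be buried. The isolated points ensure that this cannot be detected by counting.

Fix a strategy, and let $f$ be the probability that it fails on $P$. We may assume that
\begin{equation}\label{eq:f}
f\le\ell^2/k.
\end{equation}
The trees, together with the arrival times of their elements, form a Poisson process $\Pi$. For $t\in(0,1)$ we define three experiments. In each of them we add one independent \emph{extra} tree to $\Pi$, count it in $N$ when defining $D$, and run the strategy. The extra tree is:
\begin{itemize}
\item[$\sS_t$:] a short broom whose top arrives at time $t$;
\item[$\sL_t$:] a long broom whose lower handle element arrives at time $t$, and whose top arrives at a uniform time in $(t,1)$;
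\item[$\sT_t$:] a tower with a handle of length one, whose top arrives at time $t$.
\end{itemize}
In $\Pi$, trees of these kinds have intensities $a\,dt$, $b(1-t)\,dt$ and $\frac c2\,dt$ respectively. These are the weights with which the experiments appear in Mecke's formula.

Let $I=[1-\rho/k,1]$. In $\sS_t$, let $q(t)$, $h(t)$ and $g(t)$ be the probabilities that the strategy stops before time $t$, stops at time $t$, and does neither, so that
\[
q(t)+h(t)+g(t)=1.
\]
The next three lemmas deal with these three possibilities.

\begin{lemma}\label{lem:accept}
With probability at least $\int_Ib(1-t)h(t)\,dt$, the strategy accepts the lower handle element of a free long broom before the top of that broom arrives.
\end{lemma}

\begin{proof}
What is seen up to and including time $t$ has the same distribution in $\sL_t$ as in $\sS_t$. In $\sL_t$, the strategy therefore accepts the lower handle element of the extra broom with probability $h(t)$. At most one element is ever accepted, so the lemma follows from Mecke's formula.
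\end{proof}

\begin{lemma}\label{lem:reject}
There is an absolute constant $C$ such that, with probability at least
\[
\int_Iae^{-k(1-t)}\max\{g(t)-C/\ell,0\}\,dt,
\]
the strategy has still accepted nothing when the last maximal element of $P$ has been rejected.
\end{lemma}

\begin{proof}
Fix $t\in I$. Call a tree of $\Pi$ \emph{late} if its top arrives after $t$, and let $\sS_t'$ be the experiment $\sS_t$ conditioned on there being no late tree. The event on which we condition has probability $e^{-(a+b+c)(1-t)}\ge e^{-k(1-t)}$.

We claim that the distributions of what is seen up to and including time $t$ in $\sS_t$ and $\sS_t'$ are at distance $O(1/\ell)$. Start from $\sS_t$, and discard all late trees except the long brooms whose lower handle element arrives before $t$. The expected number discarded is
\[
(a+c)(1-t)+b(1-t)^2=O(1/\ell),
\]
so this changes the experiment with probability $O(1/\ell)$. Next, delete the top of each remaining late broom. This affects neither $N$ nor what is seen by time $t$, and it turns these brooms into short brooms whose tops arrive uniformly in $[0,t]$. The result is $\sS'_t$, except that the Poisson number of free short brooms in $\Pi$ has mean $at+bt(1-t)$ in place of $at$. By Lemma~\ref{lem:compare}(a), this accounts for a distance of at most $\ell/\sqrt{at}=O(1/\ell)$, and the claim follows.

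In $\sS_t'$, the variable $N-1$ is Poisson with mean $(a+b+c)t\ge k-a-\ell$, so $\Exp D\le a+\ell+\sqrt k=O(a)$. The probability that some isolated point arrives after $t$ is therefore $O(a(1-t))=O(1/\ell)$.

It follows that in $\sS_t$, with probability at least $e^{-k(1-t)}\max\{g(t)-C/\ell,0\}$, the top of the extra broom is the last maximal element to arrive and nothing is accepted up to and including time $t$. Only one tree can supply the last maximal element, so Mecke's formula gives the result.
\end{proof}

The final lemma shows that a strategy satisfying~\eqref{eq:f} can rarely stop early.

\begin{lemma}\label{lem:early}
$\int_Iq(t)\,dt=O(1/k)$.
\end{lemma}

\begin{proof}
Let $\eta=k^{-7/8}$. An element accepted before time $t$ in $\sS_t$ is of one of four types:
\begin{enumerate}[(1)]
\item a non-maximal element, or the top of a tower that arrives by time $1-\eta$;
\item the top of a tower that arrives after time $1-\eta$;
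\item an isolated point;
\item the top of a free broom of $\Pi$.
\end{enumerate}
Write $q=q_1+q_2+q_3+q_4$ accordingly. We bound each integral separately, recalling that $I$ has length at most $\ell/k$.

\smallskip
\emph{Type 1.} In the original experiment, with no extra tree, let $r$ be the probability of accepting the top of a tower by time $1-\eta$. Placing a new top on a tower, with an arrival time in $(1-\eta,1)$, changes neither $N$ nor anything seen by time $1-\eta$. It multiplies the intensity of the tower by $\eta/2$. By Mecke's formula, the probability of accepting, by time $1-\eta$, the second highest handle element of a tower whose top arrives after $1-\eta$ is therefore $\eta r/2$. This is a failure, so $r\le2f/\eta$.

Hence the event $G$ that an element of type 1 is accepted has probability at most $f+2f/\eta=O(\ell^2k^{-1/8})$. Let $Z$ be the number of free short brooms whose tops arrive in $I$. It is Poisson with mean at most $1/\ell$, so $\Exp Z^2\le1$. By Mecke's formula and the Cauchy--Schwarz inequality,
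\[
a\int_Iq_1(t)\,dt\le\Exp[Z\one_G]\le\Prob(G)^{1/2}=O(\ell k^{-1/16}).
\]
Thus $\int_Iq_1=O(\ell^3k^{-17/16})$.

\smallskip
\emph{Type 2.} The expected number of such elements is $c\eta=k^{-1/8}$, so $\int_Iq_2\le\ell k^{-9/8}$.

\smallskip
\emph{Type 3.} Let $J$ be the number of bristles of the extra tree, and call these bristles and the $D$ isolated points \emph{loose}. Before time $t$, no loose element is comparable with any other element that has arrived. Given $\Pi$ and $J$, the loose elements therefore play symmetric roles, and so
\[
q_3(t)\le\Exp\left[\frac D{J+D}\right]\le\Exp\left[\frac k{J+k}\right]=O\left(\frac\ell k\right).
\]
Thus $\int_Iq_3=O(\ell^2k^{-2})$.

\smallskip
\emph{Type 4.} We compare $\sS_t$ with $\sT_t$ before time $t$. Let $\Pi'$ be the process of brooms buried in the extra tower, and define $J$ and the loose elements in $\sT_t$ as above. Before time $t$, the strategy is in effect being run on $\Pi$ and $J+D$ loose elements in $\sS_t$, and on $\Pi\cup\Pi'$ and $J+D$ loose elements in $\sT_t$.

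Modify both experiments by using $J$ loose elements in place of $J+D$. Since $D\le k$, and $J$ is uniform on $\{1,\ldots,k^2\}$ and independent of $(\Pi,\Pi')$, this changes the joint distribution of the trees and the loose elements by a distance of at most $1/k$. After the modification, the loose elements are independent of $(\Pi,\Pi')$.

The process $\Pi\cup\Pi'$ is Poisson, and differs from $\Pi$ only in that the intensity of brooms is multiplied by $1+\epsilon$. By Lemma~\ref{lem:compare}(a), the two processes are at distance at most $\epsilon\sqrt k=k^{-1/6}$. In the modified $\sT_t$, the strategy therefore accepts the top of one of the brooms of $\Pi\cup\Pi'$ before time $t$ with probability at least $q_4(t)-k^{-1}-k^{-1/6}$. Given $\Pi\cup\Pi'$, the loose elements and the strategy's own randomness, this broom belongs to $\Pi'$ with probability $\epsilon/(1+\epsilon)$. Undoing the modification, we see that in $\sT_t$ the strategy accepts an element buried in the extra tower with probability at least
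\[
\frac\epsilon2\big(q_4(t)-k^{-1}-k^{-1/6}\big)-\frac1k\ge\frac\epsilon2\big(q_4(t)-2k^{-1/6}\big).
\]
This is a failure, and the accepted element lies in only one tower. By Mecke's formula,
\[
f\ge\frac{c\epsilon}4\int_I\big(q_4(t)-2k^{-1/6}\big)\,dt.
\]
Since $c\epsilon=k^{1/12}$, it follows from~\eqref{eq:f} that $\int_Iq_4=O(\ell^2k^{-13/12})$.

\smallskip
Each of the four integrals is $O(1/k)$, as required.
\end{proof}

We can now combine the three lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The events in Lemmas~\ref{lem:accept} and~\ref{lem:reject} are disjoint, and the strategy fails in both. For $t\in I$ we have
\[
ae^{-k(1-t)}\ge ae^{-\rho}=\ell\ge b(1-t).
\]
Hence, using Lemma~\ref{lem:early} in the last step,
\begin{align*}
f&\ge\int_Ib(1-t)\Big(h(t)+g(t)-\frac C\ell\Big)\,dt\\
&\ge\Big(1-\frac C\ell\Big)\frac{b\rho^2}{2k^2}-\ell\int_Iq(t)\,dt\;\ge\;\frac{\rho^2}{2k}-O\left(\frac\ell k\right).
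\end{align*}
Finally, condition $P$ on the event $\{N\le k\}$. It then has exactly $k$ maximal elements, and by~\eqref{eq:overflow} the probability of failure falls by at most $k^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:false} and~\ref{thm:main}]
We have $\sigma^2=\rho^2+O(\ell)$. Theorems~\ref{thm:lower} and~\ref{thm:upper} and Lemma~\ref{lem:reduction} therefore give
\[
1-\frac{\rho^2}{2k}-O\left(\frac\ell k\right)\le v_k\le\limsup_{n\to\infty}v(n,k)\le1-\frac{\rho^2}{2k}+O\left(\frac\ell k\right),
\]
which proves Theorem~\ref{thm:main}. Since $p_k=e^{-\ell/(k-1)}\ge1-\frac\ell{k-1}$, the right-hand side is less than $p_k$ for all sufficiently large $k$, and Theorem~\ref{thm:false} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bru} F.~T. Bruss, A unified approach to a class of best choice problems with an unknown number of options, \emph{Ann. Probab.} \textbf{12} (1984), 882--889.

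\bibitem{Fer} T.~S. Ferguson, Who solved the secretary problem?, \emph{Statist. Sci.} \textbf{4} (1989), 282--289.

\bibitem{FW} R. Freij and J. W\"astlund, Partially ordered secretaries, \emph{Electron. Commun. Probab.} \textbf{15} (2010), 504--507.

\bibitem{GM} B. Garrod and R. Morris, The secretary problem on an unknown poset, \emph{Random Structures Algorithms} \textbf{43} (2013), 429--451; arXiv:1107.1379.

\bibitem{GKMN} N. Georgiou, M. Kuchta, M. Morayne and J. Niemiec, On a universal best choice algorithm for partially ordered sets, \emph{Random Structures Algorithms} \textbf{32} (2008), 263--273.

\bibitem{Koz} J. Kozik, Dynamic threshold strategy for universal best choice problem, in \emph{Proceedings of AofA'10}, DMTCS Proceedings, 2010, 439--452.

\bibitem{KLVV} R. Kumar, S. Lattanzi, S. Vassilvitskii and A. Vattani, Hiring a secretary from a poset, in \emph{Proceedings of the 12th ACM Conference on Electronic Commerce}, 2011, 39--48.

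\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{Mor} M. Morayne, Partial-order analogue of the secretary problem: the binary tree case, \emph{Discrete Math.} \textbf{184} (1998), 165--181.

\bibitem{Pre} J. Preater, The best-choice problem for partially ordered objects, \emph{Oper. Res. Lett.} \textbf{25} (1999), 187--190.

\bibitem{RKMS} D.~M. Ramsey, M. Kuchta, M. Morayne and M. Sulkowska, On a secretary problem with two equal-sized pools of candidates, arXiv:2611.24724 (2026).

\end{thebibliography}

\end{document}
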